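\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\bv}{{\bf v}}
\newcommand{\capa}{\operatorname{cap}}

\begin{document}

\title{Upper Zero-free Intervals\\
for Multivariate Tutte Polynomials:\\
Minors, Immersions and Topological Minors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The real chromatic roots of a class of graphs are bounded above if the class
excludes a minor (Woodall, Thomassen) or has bounded degree (Sokal).
We show that both facts are instances of one theorem. If $G$ contains no copy
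of $K_t$ that is a minor and an immersion at the same time, then $P_G(q)>0$ for
all real $q\ge c_0t^5\sqrt{\log t}$. A corresponding statement holds for the
multivariate Tutte polynomial $Z_G(q,\bv)$ with arbitrary weights $v_e\ge-1$.
It follows that every proper immersion-closed class has an upper zero-free
interval. The analogue for topological minors is false, already for graphs with
no subdivision of $K_5$. The proof combines a gluing formula with a new
structure theorem for graphs that have a large clique minor.
\end{abstract}

\noindent{\bf Mathematics Subject Classification (MSC) codes:}
05C31 (Primary); 05C15, 05C40, 05C83, 82B20 (Secondary).

\section{Introduction}

The intervals on which the chromatic polynomial $P_G(q)$ is nonzero for all
loopless graphs end at $q=32/27$ \cite{Jackson,Thomassen}, and Jackson and Sokal
\cite{JS} have extended them to the multivariate Tutte polynomial $Z_G(q,\bv)$.
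Beyond $32/27$ one has to restrict the graph. A class of loopless graphs has an
{\em upper zero-free interval}\/ if there is a $q_0$ such that $P_G(q)>0$ for all
its members $G$ and all real $q>q_0$. The first example was the interval
$[5,\infty)$ for planar graphs \cite{BL}. There are two classical sufficient
conditions:

\begin{theorem}\label{thm.known}
Let $G$ be a loopless graph.
\begin{itemize}
\item[(a)] {\rm(Woodall \cite{Woodall}, Thomassen \cite{Thomassen}; see also
Oxley \cite{Oxley})} If every simple minor of $G$ has a vertex of degree at most
$d$, then $P_G(q)>0$ for $q>d$.
\item[(b)] {\rm(Sokal \cite{Sokal01})} If $G$ has maximum degree at most
$\Delta$, then $P_G(q)>0$ for $q>8\Delta$.
\end{itemize}
\end{theorem}

The constant in (b) has since been lowered, for real zeros in \cite{DK}, and to
$4.25$ for all complex zeros in \cite{BR}. The two parts hold for different
reasons. Part (a) is an induction that needs {\em every}\/ minor of $G$ to be
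sparse, whereas cubic graphs have arbitrary minors. Part (b) comes from an
expansion in $1/q$ that excludes complex zeros too, whereas the complex chromatic
roots of planar graphs are unbounded \cite{Sokal04}.

The obvious candidate for a common generalization is the exclusion of a
topological minor. This fails: graphs with no subdivision of $K_5$ have
arbitrarily large real chromatic roots (Example~\ref{ex.top}). We shall see that
a slightly more permissive notion of containment succeeds.

Throughout, a {\em weighted graph}\/ is a finite graph, possibly with multiple
edges, with real edge weights $v_e\ge-1$. An edge is {\em antiferromagnetic}\/ if
$v_e\le0$ and {\em ferromagnetic}\/ otherwise. The chromatic polynomial is the
case $v_e\equiv-1$. A family of paths (repetitions allowed) is {\em admissible}\/
if no antiferromagnetic edge lies in two of its members. In the chromatic case
this just says that the paths are edge-disjoint.

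\begin{definition}
Let $H$ be a simple graph. An {\em $H$-confluence}\/ in a weighted graph $G$
consists of disjoint vertex sets $V_i$ and roots $x_i\in V_i$ for $i\in V(H)$,
together with an admissible family of paths $P_{ij}$ for $ij\in E(H)$. The path
$P_{ij}$ runs from $x_i$ to $x_j$, and is made up of a path in $G[V_i]$, a single
edge, and a path in $G[V_j]$.
\end{definition}

Every subdivision of $H$ is an $H$-confluence, and every $H$-confluence yields an
$H$-minor. In the chromatic case it is also a strong immersion of $H$. (An
{\em immersion}\/ of $H$ maps its vertices to distinct vertices and its edges to
edge-disjoint paths with the corresponding ends. It is {\em strong}\/ if no path
has the image of a vertex in its interior.) Our main result is:

\begin{theorem}\label{thm.main}
There is an absolute constant $c_0$ with the following property. If $t\ge2$ and
$G$ is a loopless weighted graph with no $K_t$-confluence, then
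$Z_G(q,\bv)>0$ for all $q\ge c_0t^5\sqrt{\log t}$.
\end{theorem}

Apart from the values of the constants, this contains both parts of
Theorem~\ref{thm.known}. Under a stronger hypothesis the bound becomes linear:

\begin{theorem}\label{thm.conn}
Let $t\ge2$ and $k\ge1$. Suppose that the loopless weighted graph $G$ does not
have $t$ vertices every two of which are joined by an admissible family of $k$
paths. Then $Z_G(q,\bv)>0$ for all $q\ge t+49k$.
\end{theorem}

\begin{corollary}\label{cor.imm}
Let $G$ be a loopless graph and $t\ge2$.
\begin{itemize}
\item[(a)] If $G$ has no strong immersion of $K_t$, then $P_G(q)>0$ for
$q\ge c_0t^5\sqrt{\log t}$.
\item[(b)] If $G$ has no immersion of $K_t$, then $P_G(q)>0$ for $q\ge49t^2$.
\item[(c)] A class of loopless graphs that is closed under taking confluences has
an upper zero-free interval if and only if it omits some complete graph. This
applies to every class closed under minors, immersions or strong immersions.
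\end{itemize}
\end{corollary}

These are statements about the real axis only. The generalized theta graphs have
just two vertices of degree greater than $2$, yet their chromatic roots are dense
outside the disc $|q-1|<1$ \cite{Sokal04}. The case $t=2$ of
Theorem~\ref{thm.conn} concerns the maxmaxflow, which was proposed as a bound for
complex zeros as well (see \cite{Sokal05,RoS}). For $t\ge3$ no complex bound can
exist. Our results say which classes have an upper zero-free interval, but they
do not locate its endpoint sharply. In particular we do not settle the conjecture
of Birkhoff and Lewis \cite{BL} that $4$ is the endpoint for planar graphs, or
that of Sokal (see \cite{Jackson,Sokal05}) that $\Delta$ is the endpoint for
maximum degree $\Delta$.

The idea of the proof is to prescribe the colors on a bounded set of vertices.
When $q$ exceeds the size of a separator, the formula that glues two graphs along
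it has positive coefficients, even for noninteger $q$. A subgraph with a small
boundary may therefore be replaced by a positive combination of identifications
and edges on that boundary. This is harmless in a graph with an excluded minor,
but it can ruin a graph of bounded degree, because identifications pile up. For
that reason the decomposition of Grohe and Marx \cite{GM} is not enough. We need
the pieces in the bounded-degree case to be attached through few {\em edges}, and
Theorem~\ref{thm.structure} shows that confluences are the only obstruction to
this.

Section~\ref{sec.Z} sets up the gluing formula, and Section~\ref{sec.basic}
proves the two parts of Theorem~\ref{thm.known} in the form that we need.
Theorem~\ref{thm.conn} is proved in Section~\ref{sec.conn}.
Sections~\ref{sec.minor} and \ref{sec.structure} are purely graph-theoretic.
Section~\ref{sec.main} contains the proof of Theorem~\ref{thm.main} and the
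counterexample for topological minors, and Section~\ref{sec.further} lists some
open questions.

\section{The multivariate Tutte polynomial}\label{sec.Z}

\subsection{Definition and elementary identities}

In this section and the next, graphs may have loops. For $G=(V,E)$ put
\begin{equation}
Z_G=Z_G(q,\bv)=\sum_{A\subseteq E}q^{k(A)}\prod_{e\in A}v_e ,
\end{equation}
where $k(A)$ is the number of components of $(V,A)$. We use the following
standard facts \cite{JS,Sokal05}. If $q$ is a positive integer, then $Z_G$ is the
total weight of the colorings $\sigma\colon V\to\{1,\dots,q\}$, where the weight
of $\sigma$ is the product of $1+v_e$ over the edges whose ends have equal color.
For every edge $e$,
\begin{equation}\label{eq.dc}
Z_G=Z_{G\setminus e}+v_eZ_{G/e}.
\end{equation}
A loop contributes a factor $1+v_e$. Two parallel edges may be replaced by one
edge of weight $(1+v_1)(1+v_2)-1$, which is again at least $-1$.

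\subsection{Boundary conditions}

Let $\pi$ be a partition of a set $X\subseteq V$ into $|\pi|$ blocks. Define
\begin{equation}
Z_G^\pi=\sum_A q^{k_0(A)}\prod_{e\in A}v_e ,
\end{equation}
where $A$ runs over the edge sets for which no component of $(V,A)$ meets two
blocks of $\pi$, and $k_0(A)$ counts the components that miss $X$. These are
weighted versions of the constrained polynomials of \cite{BL}. For an integer
$q\ge|\pi|$, expanding the product over edges shows that $Z_G^\pi$ is the total
weight of the extensions of any fixed coloring of $X$ whose color classes are the
blocks of $\pi$. We may thus prove polynomial identities by counting colorings.
For example, write $(q)_j=q(q-1)\cdots(q-j+1)$. Then for $X\subseteq X'$,
\begin{equation}\label{eq.ext}
Z_G^\pi=\sum_{\pi'}(q-|\pi|)_{|\pi'|-|\pi|}\,Z_G^{\pi'},
\end{equation}
where $\pi'$ runs over the partitions of $X'$ that restrict to $\pi$.

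Call $\pi$ {\em proper}\/ if no edge of weight $-1$ is a loop or has both ends in
one block. If $\pi$ is not proper, then $Z_G^\pi\equiv0$. Given a real number
$q$, we call the pair $(G,X)$ {\em positive}\/ if $Z_G^\pi>0$ for every proper
partition $\pi$ of $X$. We call $G$ {\em positive}\/ if $(G,\varnothing)$ is
positive. This means that $Z_G>0$ unless $G$ has a loop of weight $-1$, in which
case $Z_G=0$.

\begin{lemma}\label{lem.ext}
The pair $(G,V)$ is always positive. If $X\subseteq X'$, $q\ge|X'|$ and $(G,X')$
is positive, then $(G,X)$ is positive.
\end{lemma}

\begin{proof}
For $X=V$, $Z^\pi_G$ is the product of $1+v_e$ over the edges inside blocks. For
the second statement, all coefficients in \eqref{eq.ext} are positive, and adding
singleton blocks to a proper $\pi$ gives a proper $\pi'$.
\end{proof}

\subsection{Gluing}

Suppose that $G$ is the edge-disjoint union of subgraphs $R,B_1,\dots,B_m$, that
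$X\subseteq V(R)$, and that the sets $V(B_i)\setminus V(R)$ are pairwise
disjoint. Put $S_i=V(B_i)\cap V(R)$. Given a partition $\pi$ of $X$ and
partitions $\tau_i$ of the $S_i$, we form a weighted graph $R[\pi,\tau]$ from $R$
in two steps. First, for each of these partitions and each pair of its blocks,
add one edge of weight $-1$ between the two blocks. Then identify any two
vertices that share a block of one of the partitions, keeping all loops and
multiple edges.

\begin{lemma}\label{lem.glue}
Let $q\ge|X|$. If every pair $(B_i,S_i)$ and every graph $R[\pi,\tau]$ is
positive, then $(G,X)$ is positive.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{eq.glue}
(q)_{|\pi|}\,Z_G^\pi=\sum_{\tau_1,\dots,\tau_m}Z_{R[\pi,\tau]}
\prod_{i=1}^mZ_{B_i}^{\tau_i}.
\end{equation}
Indeed, for large integers $q$ both sides are the total weight of the colorings
of $G$ that induce $\pi$ on $X$; on the right these are sorted by the partitions
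that they induce on the $S_i$. Every term on the right is nonnegative. Now let
$\pi$ be proper, extend it to $V(R)$ by singleton blocks, and let $\tau_i$ be the
restriction of this extension to $S_i$. Then each $\tau_i$ is proper for $B_i$,
and $R[\pi,\tau]$ has no loop of weight $-1$. So this term is strictly positive.
\end{proof}

\section{Two basic cases}\label{sec.basic}

The results of this section are known in substance. The first is the weighted
form of Theorem~\ref{thm.known}(a); compare \cite[Section~6]{Sokal04}.

\begin{proposition}\label{prop.minor}
If every nonempty simple minor of the weighted graph $G$ has a vertex of degree
at most $d$, and $q>d$, then $G$ is positive.
\end{proposition}

\begin{proof}
We use induction on $|V|+|E|$, for all weights at once. We may assume that $G$ is
simple and nonempty. Let $x$ be a vertex whose edges are $e_1,\dots,e_j$, with
$j\le d$. By \eqref{eq.dc}, lowering $v_e$ to $-1$ decreases $Z_G$ by
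$(1+v_e)Z_{G/e}\ge0$. So we may assume that $e_1,\dots,e_j$ have weight $-1$.
Then
\[
Z_G=qZ_{G-x}-\sum_{i=1}^jZ_{G_i},\qquad
G_i=(G\setminus\{e_1,\dots,e_{i-1}\})/e_i .
\]
The minor $G_i$ consists of $G-x$ and some extra edges of weight $-1$. By
\eqref{eq.dc} and induction, deleting these edges one at a time never decreases
$Z$. Hence $Z_{G_i}\le Z_{G-x}$ and $Z_G\ge(q-j)Z_{G-x}>0$.
\end{proof}

The second is a crude form of the polymer bound of \cite{Sokal01}, with a
boundary condition.

\begin{proposition}\label{prop.degree}
Let $G$ be a weighted graph, $U\subseteq V$ and $\Delta\ge1$. Suppose that, loops
aside, every edge with an end outside $U$ is antiferromagnetic and $G-U$ has
maximum degree at most $\Delta$. If $q\ge|U|+24\Delta$, then $G$ is positive.
\end{proposition}

\begin{proof}
We may assume that $G$ is loopless. By Lemma~\ref{lem.ext} it is enough to show
that $Z_G^\pi>0$ for a proper partition $\pi$ of $U$. Put $Q=q-|\pi|\ge24\Delta$.
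For nonempty $C\subseteq V\setminus U$ define
\[
\varphi(C)=\sum_{\substack{A\subseteq E(G[C])\\(C,A)\text{ connected}}}
\ \prod_{e\in A}v_e,\qquad
w(C)=Q+\sum_{\beta\in\pi}\ \prod_{e\text{ joins }C\text{ to }\beta}(1+v_e).
\]
For $W\subseteq V\setminus U$, let $\Xi(W)$ be the sum over all partitions of $W$
of the product of $\varphi(C)w(C)$ over the blocks $C$. Expanding the edges of
$G-U$ in the coloring sum shows that $Z^\pi_G$ equals $\Xi(V\setminus U)$ times
the product of $1+v_e$ over the edges inside blocks of $\pi$. That product is
positive.

For $x\in C$ we have $Q\le w(C)\le w(\{x\})$. Also $|\varphi(C)|$ is at most the
number of spanning trees of $G[C]$. This is Penrose's inequality \cite{Penrose};
it follows by deletion-contraction, since $|v_e|\le1$ and a loop contributes
$1+v_e\in[0,1]$. Finally, at most $(4\Delta)^{n-1}$ subtrees of $G-U$ have $n$
vertices and contain $x$, since there are at most $4^{n-1}$ rooted plane trees on
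$n$ vertices.

We show by induction on $|W|$ that $\Xi(W)\ge(Q/2)\,\Xi(W-x)>0$ for $x\in W$,
starting from $\Xi(\varnothing)=1$. The inductive hypothesis gives
$0<\Xi(W\setminus C)\le(2/Q)^{|C|-1}\Xi(W-x)$ for $x\in C\subseteq W$. Therefore
\[
\Xi(W)=\sum_{x\in C\subseteq W}\varphi(C)w(C)\,\Xi(W\setminus C)
\ge w(\{x\})\,\Xi(W-x)\Bigl[1-\sum_{n\ge2}(8\Delta/Q)^{n-1}\Bigr],
\]
and the bracket is at least $1/2$.
\end{proof}

\section{Graphs with few highly connected vertices}\label{sec.conn}

Give antiferromagnetic edges capacity $1$ and ferromagnetic edges capacity
$\infty$. Integral flows then decompose into admissible families of paths, so the
max-flow min-cut theorem applies to such families. The use of a Gomory--Hu tree
below follows the structure theory of immersions \cite{DMMS,Wollan}.

\begin{proof}[Proof of Theorem~\ref{thm.conn}]
In this proof only, replace the capacity $\infty$ by $k$. By \cite{GH} there is a
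tree $\mathcal T$ on $V$ such that, for each edge $xy$ of $\mathcal T$, the two
components of $\mathcal T\setminus xy$ form a minimum $x$--$y$ cut of $G$. Delete
the edges of $\mathcal T$ whose cuts have capacity less than $k$, and call the
resulting components {\em classes}. A cut of $G$ that splits a class separates
the ends of an undeleted edge, so it has capacity at least $k$. Hence every class
has fewer than $t$ vertices.

Root $\mathcal T$. For a class $C$, let $Y_C$ be the union of $C$ and all classes
below it, and let $\partial Y_C$ be the set of vertices of $Y_C$ with a neighbor
outside $Y_C$. Fewer than $k$ edges leave $Y_C$, and they are all
antiferromagnetic. We show by induction from the leaves that
$(G[Y_C],\partial Y_C)$ is positive. At the root this is the theorem.

Let $C_1,\dots,C_m$ be the children of $C$. Apply Lemma~\ref{lem.glue} to
$G[Y_C]$ with $X=\partial Y_C$, $B_i=G[Y_{C_i}]$ and $S_i=\partial Y_{C_i}$. The
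graph $R$ has vertex set $C\cup\bigcup_iS_i$, which contains $X$, and it has the
remaining edges. The pairs $(B_i,S_i)$ are positive by induction. In
$R[\pi,\tau]$, let $U$ be the image of $C\cup X$, so that $|U|\le t+k$. Any other
vertex is a block of a single $\tau_i$. It is incident with fewer than $k$ edges
of $R$ and fewer than $k$ added edges, all antiferromagnetic. So $R[\pi,\tau]$ is
positive by Proposition~\ref{prop.degree} with $\Delta=2k$.
\end{proof}

\section{Clique minors}\label{sec.minor}

For $M\subseteq V$, let $N(M)$ be the set of vertices outside $M$ that have a
neighbor in $M$. A {\em $K_h$-model}\/ is a family of $h$ disjoint, connected,
pairwise adjacent vertex sets, called {\em branch sets}. It is {\em rooted at}\/
$S$ if $|S|=h$ and each branch set contains exactly one vertex of $S$. A set $S$
is {\em linked}\/ to a model if $|N(M)|\ge|S|$ for every $M\subseteq V\setminus S$
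that contains a branch set. We shall often use this observation:
\begin{equation}\label{eq.large}
\text{if $M$ contains a branch set, then it contains every branch set that
avoids $N(M)$.}
\end{equation}
It holds because every branch set is connected and meets $M\cup N(M)$.

We shall use Menger's theorem in the following form.

\begin{lemma}\label{lem.menger}
Let $M'\subseteq M\subseteq V$, and suppose that $|N(M'')|\ge|N(M')|$ whenever
$M'\subseteq M''\subseteq M$. Then there are $|N(M')|$ disjoint paths from $N(M)$
to $N(M')$, each having all its vertices except the first in $M\setminus M'$.
\end{lemma}

\begin{proof}
Let $F=G[(M\cup N(M))\setminus M']$. If the paths do not exist, then some set $T$
with $|T|<|N(M')|$ meets all $N(M)$--$N(M')$ paths of $F$. Let $M''$ be the union
of $M'$ and the components of $F-T$ that meet $N(M')$. Then
$M'\subseteq M''\subseteq M$ and $N(M'')\subseteq T$, a contradiction.
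\end{proof}

The next lemma and its proof are due to Robertson and Seymour
\cite[Section~5]{RS}. We include the argument for the version used here.

\begin{lemma}\label{lem.root}
If a set $S$ of $s$ vertices is linked to a $K_h$-model with $h\ge2s$, then $G$
has a $K_s$-model rooted at $S$.
\end{lemma}

\begin{proof}
We may assume that $s\ge1$. We prove the conclusion, by induction on $|V|+|E|$,
under the weaker assumption that $D_1,\dots,D_h$ are disjoint nonempty sets such
that:
\begin{itemize}
\item[(a)] if $D_i$ misses $S$, then it is connected and adjacent to every other
$D_j$; if $D_i$ meets $S$, then every component of $G[D_i]$ meets $S$;
\item[(b)] $|N(M)|\ge s$ for every $M\subseteq V\setminus S$ containing some
$D_i$.
\end{itemize}
Loops, edges inside $S$ and isolated vertices outside $S$ can be deleted without
affecting (a) or (b), so we assume that there are none.

Suppose first that some $M$ as in (b) has $|N(M)|=s$ and $N(M)\ne S$. Put
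$S'=N(M)$ and $D_j'=D_j\cap(M\cup S')$. These sets are nonempty by (a). A
component of $G[D'_j]$ that misses $S'$ is a component of $G[D_j]$ lying in $M$,
so by (a) it is all of $D_j$. Thus (a) and (b) hold for $S'$ and the $D'_j$ in the
smaller graph $G[M\cup S']$, which therefore has a model rooted at $S'$. Now
$N(V\setminus S)=S$ by (b), so Lemma~\ref{lem.menger} gives $s$ disjoint paths
from $S$ to $S'$ that avoid $M$. Add these paths to the branch sets.

Suppose now that there is no such $M$. Let $e$ be an edge whose ends do not lie
in two different sets $D_i$. Contract $e$, placing the new vertex in $S$ or $D_i$
if either end was there. This preserves $|S|$ and (a). A set violating (b) in
$G/e$ would lift to a set $M$ as in (b), with $|N(M)|=s$ and with both ends of
$e$ in $N(M)$. Then $N(M)\ne S$, which we have excluded. So induction applies to
$G/e$.

We may therefore assume that every edge joins two different sets $D_i$. By (a),
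each vertex outside $S$ is then itself one of the $D_i$, and $V\setminus S$ is a
clique with at least $h-s\ge s$ vertices. If some $S_0\subseteq S$ had
$|N(S_0)|<|S_0|$, then $V\setminus(S\cup N(S_0))$ would violate (b). So Hall's
theorem gives a matching of $S$ into $V\setminus S$, and its edges form the
required model.
\end{proof}

For $W\subseteq V$, the {\em torso}\/ $G_W$ is obtained from $G[W]$ by making
$N(C)$ a clique for each component $C$ of $G-W$. The following is a standard
application of Lemma~\ref{lem.root}; compare \cite{GM}.

\begin{proposition}\label{prop.torso}
Let $X$ be a set of $r\ge1$ vertices that is not linked to any $K_{3r}$-model.
Then there is a set $W\supseteq X$ such that every component $C$ of $G-W$ has
$|N(C)|<r$, and $G_W$ has no $K_{3r}$ minor.
\end{proposition}

\begin{proof}
Call $W\supseteq X$ {\em good}\/ if every component of $G-W$ has fewer than $r$
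neighbors, and there are disjoint connected sets $C_w\ni w$ ($w\in W$) such that
$C_w$ and $C_{w'}$ are adjacent in $G$ whenever $w$ and $w'$ are adjacent in
$G_W$. The set $V$ is good. Let $W$ be a minimal good set, and suppose that $G_W$
has a $K_{3r}$-model $(D_i)$.

The sets $\bigcup_{w\in D_i}C_w$ form a model in $G$. So one of them lies in a
set $M\subseteq V\setminus X$ with $|N(M)|<r$. The set $\{w:C_w\subseteq M\}$
avoids $X$ and contains some $D_i$. It has fewer than $r$ neighbors in $G_W$,
because $C_w$ meets $N(M)$ for each such neighbor $w$. Among all subsets of
$W\setminus X$ that contain some $D_i$, choose $M_1$ with the fewest neighbors in
$G_W$. Let $S$ be the set of these neighbors, so that $|S|<r$.

By \eqref{eq.large}, at least $2r$ of the $D_i$ lie in $M_1$. By the choice of
$M_1$, the set $S$ is linked to them in $G_W[M_1\cup S]$. Hence this graph has a
model rooted at $S$, by Lemma~\ref{lem.root}. Put $W'=W\setminus M_1$. A
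component of $G-W'$ either is a component of $G-W$ or has all its neighbors in
$S$. So each edge of $G_{W'}$ belongs to $G_W$ or has both ends in $S$. For each
$w\in S$, enlarge $C_w$ to the union of the sets $C_u$ with $u$ in the branch set
rooted at $w$. This shows that $W'$ is good, a contradiction.
\end{proof}

\section{A structure theorem}\label{sec.structure}

We now turn to graphs that do have a large clique minor. The following result is
the main new ingredient.

\begin{theorem}\label{thm.structure}
Let $t\ge2$, and let $G$ be a weighted graph with no $K_t$-confluence. Given a
$K_h$-model in $G$ with $h\ge24t^5$, there are a set $J$ of at most $3t^5$
vertices and a partition of $V\setminus J$ such that, for each part $Y$:
\begin{itemize}
\item[(a)] $Y$ contains no branch set;
\item[(b)] fewer than $t^4$ edges join $Y$ to $V\setminus(Y\cup J)$, and they are
all antiferromagnetic.
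\end{itemize}
\end{theorem}

The model is fixed for the rest of this section. Call a vertex set {\em large}\/
if it contains a branch set, and {\em small}\/ otherwise. For $Y\subseteq L$, let
$\capa_L(Y)$ be the total capacity of the edges between $Y$ and $L\setminus Y$.
For a large set $M$ and $T\subseteq V\setminus M$, put
\begin{equation}
\rho_M(T)=\min\bigl\{\,|N(M')\cap(M\cup T)| : M'\subseteq M\text{ large}\,\bigr\}.
\end{equation}
Taking $M'=M$ shows that $\rho_M(T)\le|T|$. If equality holds, we say that $T$ is
{\em free over}\/ $M$. Subsets of free sets are free. If $M\subseteq L$ are large
and $T\subseteq V\setminus L$, then
\begin{equation}\label{eq.rank}
\rho_M(T)\ge\rho_L(T)-|N(M)\cap L| ,
\end{equation}
because, for $M'\subseteq M$, any vertex of $N(M')$ outside $M$ lies in $N(M)$.

We build a confluence one root at a time, inside a shrinking large set.
Lemma~\ref{lem.fan} supplies a new root with many paths leading out of it.
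Lemma~\ref{lem.spread} widens the ends of these paths, so that the next root
cannot block them. Lemma~\ref{lem.augment} then selects ends that can all be
continued at once.

\begin{lemma}\label{lem.augment}
Let $T$ be free over $M$, where $M$ contains more than $2|T|$ branch sets. If
$T'\subseteq V\setminus M$ and $\rho_M(T')>|T|$, then $T\cup\{u\}$ is free over
$M$ for some $u\in T'\setminus T$.
\end{lemma}

\begin{proof}
The function $f(M')=|N(M')\cap(M\cup T)|$ is submodular on the subsets of $M$,
and it is at least $|T|$ on large sets. Call a large $M'\subseteq M$
{\em tight}\/ if $f(M')=|T|$. The set $M$ is tight. By \eqref{eq.large}, a tight
set contains all but at most $|T|$ of the branch sets in $M$. So the intersection
of two tight sets is large, and by submodularity it is tight. Let $M_0$ be the
smallest tight set. Since $\rho_M(T')>f(M_0)$, some $u\in T'\setminus T$ lies in
$N(M_0)$. Then $u$ is a neighbor of every tight set, so $T\cup\{u\}$ is free.
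\end{proof}

\begin{lemma}\label{lem.fan}
Let $s\ge1$, let $L$ contain more than $s$ branch sets, and let $x\in L$. Suppose
that $\capa_L(Y)\ge s^2$ for every small $Y\subseteq L$ containing $x$. Then
there is a large $M\subseteq L-x$ such that $S=N(M)\cap L$ has exactly $s$
elements, $S$ is free over $M$, and
\begin{itemize}
\item[$(*)$] $G[L\setminus M]$ contains an admissible family of paths from $x$,
one to each vertex of $S$.
\end{itemize}
\end{lemma}

\begin{proof}
We work in $G[L]$, and $N$ refers to this graph. Choose a minimal large set
$M\subseteq L-x$ such that $S=N(M)$ has at most $s$ elements and satisfies $(*)$.
Such a set exists because $L-x$ qualifies, paths of length zero being allowed.
Put $j=|S|$.

Choose a large $M'\subseteq M$ with $|N(M')|$ minimum. If $|N(M')|<j$, then the
paths of Lemma~\ref{lem.menger} extend members of the family $(*)$ to all
vertices of $N(M')$. This contradicts the minimality of $M$. So $S$ is free over
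$M$.

Suppose that $j<s$, and put $A=L\setminus M$. We claim that there is a vertex
$y\in S$ such that $\capa_A(Y)\ge j+1$ for every $Y\subseteq A-y$ containing $x$.
If not, choose for each $y\in S$ a set $Y_y\subseteq A-y$ containing $x$ with
$\capa_A(Y_y)\le j$. Let $Y$ be their intersection, with $Y=A$ if
$S=\varnothing$. Then $Y$ contains $x$ and has no neighbor in $M$. So it is
small, and $\capa_L(Y)=\capa_A(Y)\le j^2<s^2$, contrary to hypothesis.

By the max-flow min-cut theorem, $G[A]$ has an admissible family of paths from
$x$, two of them to $y$ and one to each other vertex of $S$. Indeed, the cuts
that separate $x$ from $y$ are large enough by the claim, and the other cuts are
large enough by $(*)$. Extend one of the paths ending at $y$ to a neighbor
$y'\in M$. We have $N(M-y')\subseteq S\cup\{y'\}$, a set of at most $s$ vertices.
Some branch set in $L$ avoids this set, so $M-y'$ is large by \eqref{eq.large}.
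Thus $M-y'$ contradicts the minimality of $M$.
\end{proof}

\begin{lemma}\label{lem.spread}
Let $b\ge1$, and let $T$ be free over $M$, where $M$ contains more than $b|T|$
branch sets. Then there are a large $L\subseteq M$ and disjoint connected sets
$C_u$ ($u\in T$), with $u\in C_u\subseteq(M\setminus L)\cup\{u\}$, such that
$N(L)\cap(M\cup T)$ is free over $L$ and consists of exactly $b$ vertices from
each $C_u$.
\end{lemma}

\begin{proof}
We work in $G[M\cup T]$, and $N$ refers to this graph. Consider the large sets
$L\subseteq M$ for which the conclusion holds with ``between $1$ and $b$'' in
place of ``exactly $b$''. The set $M$ is one of them, with $C_u=\{u\}$. Let $L$
be a minimal one.

Suppose that a large $L'\subsetneq L$ has $|N(L')|=|N(L)|$. Then $N(L')$ is free
over $L'$. Lemma~\ref{lem.menger} gives disjoint paths joining all of $N(L)$ to
all of $N(L')$. Add each path to the set $C_u$ in which it starts. Each $C_u$ now
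has as many vertices in $N(L')$ as it had in $N(L)$, contradicting the minimality
of $L$. Hence
\begin{equation}\label{eq.strict}
|N(L')|\ge|N(L)|+1\qquad\text{for every large }L'\subsetneq L .
\end{equation}

Now suppose that some $C_u$ has fewer than $b$ vertices in $N(L)$. Let $y\in L$
be a neighbor of one of them. We have $N(L-y)\subseteq N(L)\cup\{y\}$, a set of
at most $b|T|$ vertices, so $L-y$ is large by \eqref{eq.large}. By
\eqref{eq.strict}, $N(L-y)$ equals $N(L)\cup\{y\}$ and is free over $L-y$. Adding
$y$ to $C_u$ again contradicts the minimality of $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.structure}]
Call a large set $L$ {\em final}\/ if each of its vertices lies in a small
$Y\subseteq L$ with $\capa_L(Y)<t^4$.

{\em Step 1: a final set $L$ with $|N(L)|\le3t^5$ suffices.}\/ Cover $L$ by small
sets $Y$ with $\capa_L(Y)<t^4$, so that the sum of their sizes is as small as
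possible. For any two of them,
\[
\capa_L(Y\setminus Y')+\capa_L(Y'\setminus Y)\le\capa_L(Y)+\capa_L(Y').
\]
If they met, we could therefore replace $Y$ by $Y\setminus Y'$ or $Y'$ by
$Y'\setminus Y$. So they partition $L$. Put $J=N(L)$. The set
$V\setminus(L\cup J)$ has no neighbor in $L$, so it is small, and we take it as
one more part if it is nonempty. This proves (a) and (b).

{\em Step 2: otherwise there is a confluence.}\/ Suppose that no large $L$ with
$|N(L)|\le3t^5$ is final. We construct large sets
\[
V=L_0\supseteq M_1\supseteq L_1\supseteq\dots\supseteq L_{t-1}\supseteq M_t ,
\]
and write $A_i=L_{i-1}\setminus M_i$ and $S_i=N(M_i)\cap L_{i-1}$. We also
construct disjoint connected sets $W_{lj}$, called {\em wires}, for
$l\ne j$ in $\{1,\dots,t\}$. The wires $W_{lj}$ are created at stage $l$ and may
grow later. After stage $i<t$ the following will hold:
\begin{itemize}
\item[(i)] $|N(L_i)|\le3it^4$;
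\item[(ii)] for $l\le i$, the wire $W_{lj}$ avoids $L_i$ and meets
$A_1\cup\dots\cup A_i$ in just one vertex, which lies in $S_l$;
\item[(iii)] for $l\le i$, the wire $W_{lj}$ contains a set $T_{lj}$ of $2t^2$
vertices that is free over $L_i$.
\end{itemize}
Each of the sets $L_i$ and $M_i$ will have at most $3t^5$ neighbors. By
\eqref{eq.large} it then contains at least $21t^5$ branch sets, which is enough
for every application of a lemma below.

Stage $i$ goes as follows. Since $L_{i-1}$ is not final, it has a vertex $x_i$ to
which Lemma~\ref{lem.fan} applies with $s=t^2$. This defines $M_i$, with
$|S_i|=\rho_{M_i}(S_i)=t^2$ and $|N(M_i)|\le|N(L_{i-1})|+t^2$. By
\eqref{eq.rank}, we have $\rho_{M_i}(T_{lj})\ge t^2$ for all $l<i$. Since
$t(t-1)<t^2$, repeated use of Lemma~\ref{lem.augment} gives a set $T$, free over
$M_i$, that consists of $t-1$ vertices of $S_i$ and one vertex from each $T_{lj}$
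with $l<i$. The $t-1$ vertices in $S_i$ become the new wires $W_{ij}$. Every wire
now contains exactly one vertex of $T$.

If $i<t$, apply Lemma~\ref{lem.spread} to $T$ and $M_i$ with $b=2t^2$. This
defines $L_i$, and we add each $C_u$ to the wire containing $u$. Then (ii) and
(iii) hold. So does (i), since $|N(L_i)|\le|N(M_i)|+2t^4$.

If $i=t$, then in $G[M_t\cup T]$ the set $T$ is linked to the branch sets that
lie in $M_t$. Lemma~\ref{lem.root} gives a model in this graph rooted at $T$. Add
each of its branch sets to the wire containing its root. The wires are now
pairwise adjacent, and $W_{lj}$ still meets $A_1\cup\dots\cup A_t$ in a single
vertex $u_{lj}\in S_l$.

Put $V_l=A_l\cup\bigcup_jW_{lj}$; these sets are disjoint. Let $P_{lj}$ follow
the path given by $(*)$ from $x_l$ to $u_{lj}$, pass through $W_{lj}$ and then
$W_{jl}$ to $u_{jl}$, and follow the path given by $(*)$ back to $x_j$. These
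paths form an admissible family, so we have a $K_t$-confluence. This is a
contradiction.
\end{proof}

\section{Graphs with no $K_t$-confluence}\label{sec.main}

By the theorem of Kostochka \cite{Kostochka} and Thomason \cite{Thomason}, there
is an absolute constant $c_1$ such that every nonempty simple graph with no $K_h$
minor has a vertex of degree at most $c_1h\sqrt{\log h}$.

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Put $r=8t^5$, and fix
\begin{equation}\label{eq.q}
q>\max\bigl\{\,4c_1r\sqrt{\log4r},\ \ r+3t^5+48t^4\,\bigr\}.
\end{equation}
The right-hand side is $O(t^5\sqrt{\log t})$. We prove, by induction on $|V|$,
that $(G,X)$ is positive whenever $G$ is a loopless weighted graph with no
$K_t$-confluence and $|X|\le r$. The theorem is the case $X=\varnothing$. By
Lemma~\ref{lem.ext} we may assume that $|V|>r$ and $|X|=r$. Subgraphs of $G$ also
have no $K_t$-confluence. There are two cases.

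(i) {\em $X$ is not linked to any $K_{3r}$-model.}\/ Take $W$ from
Proposition~\ref{prop.torso}, and put $R=G[W]$. For each component $C$ of $G-W$,
let $B_C$ have vertex set $C\cup N(C)$ and all the edges with an end in $C$.
Since $|N(C)|<r$ and $C$ avoids $X$, the graph $B_C$ has fewer vertices than $G$.
So $(B_C,N(C))$ is positive by induction.

Let $G^+$ be $G_W$ with $X$ made into a clique. It has no $K_{4r}$ minor, since
at most $r$ branch sets can meet $X$. The sets $X$ and $N(C)$ are cliques of
$G^+$. Hence, up to loops and parallel edges, each $R[\pi,\tau]$ is a minor of
$G^+$. It is therefore positive by Proposition~\ref{prop.minor} and
\eqref{eq.q}, and Lemma~\ref{lem.glue} completes this case.

(ii) {\em $X$ is linked to a $K_{3r}$-model.}\/ Since $3r=24t^5$, we can apply
Theorem~\ref{thm.structure} to this model. For each part $Y$, let $\partial Y$ be
the set of its vertices with a neighbor outside $Y\cup J$, so that
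$|\partial Y|<t^4$. Let $B_Y$ have vertex set $Y\cup J$ and those edges of
$G[Y\cup J]$ that have an end in $Y$. Let $R$ have vertex set
$J\cup X\cup\bigcup_Y\partial Y$ and the remaining edges. Then $B_Y$ meets $R$ in
\[
S_Y=J\cup\partial Y\cup(X\cap Y).
\]

We first bound $|S_Y|$. Some branch set avoids $J\cup\partial Y\cup X$, because
this set has fewer than $3r$ vertices. That branch set is connected and is not
contained in $Y$, so it avoids $Y$. It therefore lies in
$M=V\setminus(Y\cup J\cup X)$. Now
$N(M)\subseteq J\cup\partial Y\cup(X\setminus Y)$, and $|N(M)|\ge|X|$ because $X$
is linked to the model. Hence $|X\cap Y|\le|J|+|\partial Y|$, and
\[
|S_Y|\le2(3t^5+t^4)\le r .
\]
Since $M\ne\varnothing$, the graph $B_Y$ has fewer vertices than $G$. So
$(B_Y,S_Y)$ is positive by induction.

In $R[\pi,\tau]$, let $U$ be the image of $X\cup J$, so that $|U|\le r+3t^5$. Any
other vertex is a block of a single $\tau_Y$, and this block is contained in
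$\partial Y$. The edges of $R$ at such a vertex join $Y$ to
$V\setminus(Y\cup J)$, so they are antiferromagnetic and there are fewer than
$t^4$ of them. The added edges at it have weight $-1$, and fewer than $t^4$ of
them have their other end outside $U$. Thus $R[\pi,\tau]$ is positive by
Proposition~\ref{prop.degree} with $\Delta=2t^4$ and \eqref{eq.q}.
Lemma~\ref{lem.glue} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.imm}]
Put $v_e\equiv-1$. A confluence is then a strong immersion, so (a) follows from
Theorem~\ref{thm.main}.

For (b) we recall an observation from \cite{DMMS,Wollan}. Suppose that every two
of the vertices $x_1,\dots,x_t$ are joined by $(t-1)^2$ edge-disjoint paths. By
the max-flow min-cut theorem there are $(t-1)^2$ edge-disjoint paths from $x_1$,
with $t-1$ of them ending at each other $x_i$. Keep one path for each pair
$x_1x_i$, and join the others in pairs at $x_1$. This gives an immersion of
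$K_t$. So Theorem~\ref{thm.conn} applies with $k=(t-1)^2$, and
$t+49(t-1)^2\le49t^2$.

In (c), a class that omits $K_t$ has no member with a $K_t$-confluence, and
Theorem~\ref{thm.main} applies. The converse holds because $P_{K_t}(t-1)=0$.
\end{proof}

One cannot replace ``confluence'' by ``subdivision'' in Theorem~\ref{thm.main}:

\begin{example}\label{ex.top}
Let $n\ge4$ and $m\ge1$. Take $n$ disjoint paths, the $i$th of which has vertices
$u_{ij}$ for $j\in\{1,\dots,n\}\setminus\{i\}$, and add all the edges
$u_{ij}u_{ji}$. Then replace each edge of the $n$ paths by $m$ internally
disjoint paths of length two. Call the result $G_{n,m}$.

Only the vertices $u_{ij}$ can have degree greater than $2$. For each of them
there are at most three vertices that meet every path from it to another such
vertex, namely $u_{ji}$ and its neighbors on the original path. So $G_{n,m}$
contains no subdivision of $K_5$.

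A bundle of $m$ paths of length two contributes a factor $(q-1)^m$ to a coloring
if its ends have the same color, and $(q-2)^m$ otherwise. For real $q>2$ it
follows that
\[
\lim_{m\to\infty}(q-1)^{-mn(n-2)}P_{G_{n,m}}(q)=P_{K_n}(q).
\]
The limit is negative at $q=n-\frac32$. Since chromatic polynomials are monic,
$G_{n,m}$ has a real root greater than $n-\frac32$ when $m$ is large. Thus the
graphs with no subdivision of $K_5$ have no upper zero-free interval.
\end{example}

\section{Further questions}\label{sec.further}

The graph $K_{t-1}$ shows that the thresholds in Theorem~\ref{thm.main} and
Corollary~\ref{cor.imm} must be at least $t-2$. We have no reason to think that
the exponents $5$ and $2$ are optimal.

\begin{question}
Are the real chromatic roots of graphs with no immersion of $K_t$ bounded by a
linear function of $t$? Can the threshold in Theorem~\ref{thm.main} be lowered to
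$O(t\sqrt{\log t})$, the order given by Theorem~\ref{thm.known}(a) for an
excluded minor?
\end{question}

For a class with no closure property, excluding a confluence is sufficient but
not necessary. For instance, subdividing every edge of a graph once gives a
chromatic polynomial that is positive for $q>2$, because summing over the colors
of the new vertices leaves only ferromagnetic interactions. Classes closed under
topological minors lie between this case and that of
Corollary~\ref{cor.imm}(c), and we do not have a complete answer for them.

\begin{question}
Let $\mathcal G$ be defined by finitely many excluded topological minors. If
$\mathcal G$ has an upper zero-free interval, must there be a $t$ such that no
simple graph in $\mathcal G$ has a $K_t$-confluence?
\end{question}

\end{document}
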